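\documentclass[aps,prd,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand\vep{\varepsilon}
\newcommand\vth{\vartheta}
\newcommand\cb{{\cal B}}
\newcommand\cP{{\cal P}}
\newcommand\cO{{\cal O}}
\newcommand\mut{\mu_{\rm tot}}
\newcommand\cent{\Theta_{\rm cent}}

\begin{document}

\title{Universal relations for lensing by compact objects
to all post-Newtonian orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two weak-deflection images formed by a static, spherically
symmetric lens whose metric is a power series in $m/r$, where $m$ is the
gravitational radius (a PPN metric). Keeton and Petters showed that the
total magnification $\mut$ and centroid $\cent$ of any such lens have no
first-order correction, and found related identities through second order.
We extend their result to every order, and to exact null geodesics with the
source and observer at finite distances. The perturbation series converges
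when the expansion parameter is small. At each odd order $n$, the
corrections to $\beta\mut$ and $\mut\cent$ are even polynomials of degree
at most $n-3$ in the source position $\beta$. The known cancellations are
the case $n=1$. Similar laws govern the image positions, signed
magnifications, and time delay. We also find three relations at each order
that involve only one source position. They imply every other universal
relation of that kind, and they characterize PPN lenses order by order
among circularly symmetric perturbations of a point mass. We give the
third-order corrections in closed form and, in the small-angle
approximation, extend the magnification relations to lenses with no
symmetry.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A compact object in front of a light source produces two bright images
whose positions, fluxes, and arrival times carry information about the
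metric near the object. Keeton and Petters \cite{KP1,KP2} made this into a
systematic test of gravity theories by expanding the observables in $\vep$,
the ratio of the angular gravitational radius to the angular Einstein
radius. We consider their class of Post-Post-Newtonian (PPN) metrics, with
all orders retained, under three assumptions:
\begin{itemize}
\item[{[A1]}] The metric is static, spherically symmetric, and
asymptotically flat. At large $r$ its coefficients are convergent power
series in $m/r$, where $m=GM/c^2$.
\item[{[A2]}] The observer and an isotropic point source are at rest at
finite distances from the lens.
\item[{[A3]}] The impact parameter $b$ is large compared with $m$ and small
compared with both distances. The asymptotic bending angle
\begin{equation}\label{eq:alpha}
 \hat\alpha(b)=\sum_{k\ge1}A_k\,(m/b)^k
\end{equation}
has $A_1>0$.
\end{itemize}

The main result of \cite{KP2} is that the first-order corrections to the
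total magnification and centroid vanish for all values of the $A_k$. (For
the Schwarzschild metric this had been found in \cite{ebina,lewis}.) It
belongs to a short list of universal relations, among them
\begin{equation}\label{eq:KP}
 \mu_0^++\mu_0^-=1,\qquad \mu_1^+-\mu_1^-=0,\qquad \mu_2^++\mu_2^-=0,
\end{equation}
where $\mu_n^\pm$ are the coefficients of $\vep^n$ in the two signed
magnifications. These were obtained by solving the thin-lens equation of
Virbhadra and Ellis \cite{VE} through second order.

Later studies added spin \cite{sereno,WP} and massive particles
\cite{HeLin}. The highest-order treatment of the relations known to us is
by Aazami, Keeton, and Petters \cite{AKP}, who reached third order for
quasi-equatorial Kerr lensing. They noted that the last relation in
(\ref{eq:KP}) acquires a constant when the thin-lens geometry is improved;
see also \cite{bozza,Li} for the errors of that geometry. Exact lens
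equations are available as integrals \cite{FKN,perlick}, and the deflection
can be expanded to high order at finite distance \cite{jia}. Linet and
Teyssandier \cite{LT} solved the two-image problem exactly for the
linearized metric, whose rays are hyperbolas. We know of no earlier
extension of the universal relations to arbitrary order.

We obtain such an extension for all PPN metrics, without the thin-lens
approximation. First, we show that the series for the two images are tied
together by one convergent identity. It forces certain combinations of
observables to be polynomials of bounded degree in the source position, at
every order. For the total magnification and centroid the bound is negative
at first order, which explains the known cancellations. Second, we find
three relations per order that hold at a single source position, and prove
that there are no others. Third, we prove a converse. The relations of
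\cite{KP2} were offered as necessary conditions for a PPN lens, whereas the
full set is also sufficient, order by order.

Our tools are classical: the normal form of a fold \cite{whitney} and
Lagrange's inversion theorem \cite{WW}. The idea that a sum over all roots
of a lens equation is simpler than its terms comes from the theory of
magnification invariants \cite{WM,DR,HE}. The step needed here is to
recognize that the second root is the secondary image with the sign of
$\vep$ reversed.

Section~\ref{sec:formalism} sets up the exact lens equation.
Section~\ref{sec:relations} derives the relations, and
Sec.~\ref{sec:obs} discusses their use and the size of the effects.

\section{Exact Lensing in the PPN Framework}
\label{sec:formalism}

We set $c=1$ and write $ds^2=-A(r)\,dt^2+B(r)\,dr^2+r^2d\Omega^2$. With
$R=r/\sqrt A$, light rays are geodesics of the optical metric
\begin{equation}
 dt^2=N(m/R)^2\,dR^2+R^2d\Omega^2,\qquad
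 N=\sqrt{\frac BA}\,\frac{dr}{dR}=\sum_{k\ge0}N_k\Bigl(\frac mR\Bigr)^k .
\end{equation}
The series converges by [A1] and the inverse function theorem, and $N_0=1$.
A ray turns at $R=b$ and sweeps out the angle
$bN\,dR/(R\sqrt{R^2-b^2})$ over an interval $dR$. Substituting
$\sin\phi=b/R$ gives (\ref{eq:alpha}) with
$A_k=N_k\int_0^\pi\sin^k\!\phi\,d\phi$. Thus any finite list of $A_k$ is
realized by some PPN metric, for example with $A=1$ and $B=N^2$.

Place the observer at $R=d_L$ and the source at $R=d_{LS}$, and let the ray
sweep out the angle $\pi-\gamma$ between them. Removing the two outer
portions from the full ray yields the exact lens equation
\cite{FKN,perlick}
\begin{equation}\label{eq:exact}
 \gamma=-\hat\alpha(b)+\sum_{d=d_L,\,d_{LS}}\frac bd\int_0^1
 \frac{N(\lambda m/d)\,d\lambda}{\sqrt{1-\lambda^2b^2/d^2}}\ .
\end{equation}
The image is seen at the angle $\vth=\sin^{-1}(b/d_L)$ from the lens, and
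the ray leaves the source at the angle
$\psi(\vth)=\sin^{-1}[(d_L/d_{LS})\sin\vth]$ from the lens. We define the
unlensed source position $\cb$ by the flat-space relation
$\gamma=\cb+\psi(\cb)$. As in \cite{KP2}, image positions are positive, and
the secondary image is found by reversing the sign of $\cb$.

Light emitted into the solid angle $2\pi\sin\psi\,d\psi$ arrives with a
cross section proportional to $\cos\vth\,\sin\gamma\,d\gamma$. The flux is
therefore proportional to $(\tan\psi/\sin\gamma)\,d\vth/d\gamma$. The
omitted factor, which includes the redshifts, depends only on the two radii
and is absorbed into the source flux. Dividing by the flat-space value
gives the signed magnification
\begin{equation}\label{eq:mudef}
 \mu=\frac{\tan\psi(\vth)}{\tan\psi(\cb)}\,\frac{d\vth}{d\cb}\ .
\end{equation}

We use the scaled variables of \cite{KP2},
\begin{equation}
 D=\frac{d_{LS}}{d_L+d_{LS}},\quad \vth_E=\sqrt{\frac{4mD}{d_L}},\quad
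 \vep=\frac{\vth_E}{4D},\quad \theta=\frac{\vth}{\vth_E},\quad
 \beta=\frac{\cb}{\vth_E},
\end{equation}
together with
\begin{equation}
 x=\vep\theta,\qquad u=\vep/\theta,\qquad y=\vep\beta,\qquad
 \eta=\vep^2=xu,\qquad a=A_1/4 .
\end{equation}
Define the odd analytic functions
\begin{equation}
 \xi(x)=\frac{\sin 4Dx}{4D},\qquad
 g(x)=Dx+\frac14\sin^{-1}[4(1-D)\xi(x)],\qquad
 W(x)=\frac{\xi(x)}{\cos\psi(4Dx)},
\end{equation}
each equal to $x+\cO(x^3)$. Then $\gamma=4g(y)$, $b/d_L=4D\xi$,
$b/d_{LS}=4(1-D)\xi$, and $m/b=ux/\xi$, where $\xi=\xi(x)$. Since
$m/d=(m/b)(b/d)$, the right side of (\ref{eq:exact}) is analytic at
$(x,u)=(0,0)$. Through first order in $u$ it equals
$4g(x)-N_1(m/b)(\cos\vth+\cos\psi)$. Solving for $y$, we obtain
\begin{equation}\label{eq:form}
 y=Y(x,u)=x-u\,E(x)+\cO(u^2),\qquad
 \mu=\frac{W(x)}{W(y)}\,\frac{\partial\theta}{\partial\beta},
\end{equation}
where $Y$ is analytic, $E$ is even, $E(0)=a$, and
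\begin{equation}\label{eq:WE}
 \frac{WE}{x}=\frac a2\,\frac{\cos\vth+\cos\psi}{D\cos\psi+(1-D)\cos\vth}
 =a-4a(1-2D)^2x^2+\cO(x^4).
\end{equation}
The thin-lens model of \cite{KP2},
\begin{equation}\label{eq:VE}
 \tan\cb=\tan\vth-D\,[\tan\vth+\tan(\hat\alpha-\vth)],\qquad
 \mu=\frac{\sin\vth}{\sin\cb}\,\frac{d\vth}{d\cb},
\end{equation}
also has the form (\ref{eq:form}), with $W=\xi$ and $WE/x=a$. Whatever we
deduce from (\ref{eq:form}) alone holds for both models.

For explicit calculations we put $p=\xi(x)/\vep$ and $q=g(y)/\vep$, which
reduce to $\theta$ and $\beta$ at $\vep=0$. Expanding the integrals in
(\ref{eq:exact}) gives
\begin{eqnarray}
 q&=&p-\frac ap-\Pi(p),\label{eq:pq}\\
 \Pi(p)&=&\sum_{n\ge1}\frac{c_{n+1}\,\vep^n}{p^{n+1}}
 -\sum_{k+l\ge1}\binom{2l}{l}
 \frac{4^{k+l}N_k\,\sigma_{k+2l+1}}{k+2l+1}\,\vep^{2k+2l}p^{2l+1},
 \label{eq:Pi}
\end{eqnarray}
where $c_k=A_k/4$ and $\sigma_j=D^j+(1-D)^j$. The second sum, over
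$k,l\ge0$, begins with $\vep^2(\frac83\sigma_3p^3+4a\sigma_2p)$.

Finally, we call
\begin{equation}\label{eq:reduced}
 \beta=\theta-\frac a\theta-\sum_{n\ge1}\frac{c_{n+1}\,\vep^n}{\theta^{n+1}},
 \qquad \mu=\frac\theta\beta\,\frac{\partial\theta}{\partial\beta}
\end{equation}
the {\em reduced model}. With $c_k=A_k/4$ it is the usual small-angle lens
equation with the full bending angle. It is also exactly the limit $D\to0$
of (\ref{eq:VE}), if the $c_k$ are taken to be the Taylor coefficients of
$\frac14\tan\hat\alpha$.

\section{Relations Between Lensing Observables at All Orders}
\label{sec:relations}

From now on $\beta>0$, and a superscript $\pm$ denotes the solution with
source position $\pm\beta$. We write $X_n$ or $[X]_n$ for the coefficient
of $\vep^n$ in $X$ at fixed $\beta$ and $D$. We let $\cP_d$ denote the
polynomials in $\beta$ that contain only the powers
$\beta^d,\beta^{d-2},\ldots$, with $\cP_d=\{0\}$ for $d<0$. A statement
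$X\in\cP_d$ is a universal relation, since it involves no PPN parameter.
For $d\ge0$ it implies $\partial_\beta^{\,d+1}X=0$.

\subsubsection{Convergence and the reflection identity}

The images solve the two equations $Y(x,u)=y$ and $xu=\eta$. Put $w=x+au$.
Because $Y=x-au$ to linear order, $(y,w)$ are analytic coordinates near the
origin, and $4a\,xu=w^2-y^2$ up to terms of degree three and higher. By the
implicit function theorem, $\partial(xu)/\partial w$ vanishes on an
analytic curve $w=w_*(y)=\cO(y^2)$. Expanding about that curve gives
\begin{equation}
 4a\,xu=(w-w_*)^2K(y,w)-y^2\kappa(y),
\end{equation}
with $K$ and $\kappa$ analytic and equal to $1$ at the origin. In the
coordinates $y$ and $z=(w-w_*)\sqrt K$, the lens equation is therefore just
$z^2=A_1\eta+y^2\kappa(y)$. Its solutions are $z=\pm Z$, where
\begin{equation}\label{eq:Z}
 Z(\beta,\vep)=\vep\,\sqrt{A_1+\beta^2\kappa(\vep\beta)}\ .
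\end{equation}
For small $\vep>0$, the numbers $x$ and $u$ have a common sign, which is
the sign of $z\simeq x+au$. The physical image is thus $z=+Z$, for either
sign of the source position.

For complex $\vep$ with $|\vep|(1+\beta)$ small, $\kappa$ has positive real
part, so $Z$ is small and holomorphic in $\vep$. The same then holds for
$x$, which vanishes at $\vep=0$. Hence {\em there is a $\delta>0$,
depending only on the metric and $D$, such that the series for $\theta^\pm$
and $\mu^\pm$ converge whenever $|\vep|(1+\beta)<\delta$.}

Now let $f(x,u)$ be analytic at the origin, and let $f^\pm(\vep)$ be its
values at the two images. Reversing the signs of both $\beta$ and $\vep$
preserves $y$ and reverses $Z$. This gives the {\em reflection identity}
\begin{equation}\label{eq:reflect}
 f^+(\vep)+f^-(-\vep)=f\big|_{z=Z}+f\big|_{z=-Z}\equiv T_f(y,\eta).
\end{equation}
Only even powers of $Z$ survive in the sum, so {\em $T_f$ is a convergent
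power series in $y=\vep\beta$ and $\eta=\vep^2$.} Negative $\vep$ here
means only that odd terms of a convergent series change sign.

We need the leading terms of $T_f$ when $f$ depends on $x$ alone. Fix a
small $y\ne0$ and let $\eta\to0$. By (\ref{eq:form}), one solution has
$x=y+\eta E(y)/y+\cO(\eta^2)$. On the other, $u$ has a nonzero limit, so
$x=\cO(\eta)$. Therefore
\begin{eqnarray}
 T_f&=&f(y)+\cO(\eta)\qquad\mbox{if } f=\cO(x),\label{eq:T1}\\
 T_f&=&f(y)+\eta\,\frac{f'(y)E(y)}{y}+\cO(\eta^2)
 \qquad\mbox{if } f=\cO(x^2).\label{eq:T2}
\end{eqnarray}
Since $T_f$ is analytic, the remainders are $\eta$ and $\eta^2$ times
convergent series in $(y,\eta)$.

\subsubsection{Position relations}

Taking $f=x$ in (\ref{eq:T1}) shows that
$\theta^+(\vep)-\theta^-(-\vep)-\beta$ is $\vep$ times a series in
$(y,\eta)$. A monomial $y^i\eta^l$ equals $\beta^i\vep^{i+2l}$, so
\begin{equation}\label{eq:pos}
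 \theta_n^+-(-1)^n\,\theta_n^-\in\cP_{n-1}\qquad(n\ge1).
\end{equation}
The cases $n=1,2$ reproduce the findings of \cite{KP2} that
$\theta_1^++\theta_1^-$ is constant and that $\theta_2^+-\theta_2^-$ is
proportional to $\beta$.

\subsubsection{Magnification relations}

For $k\ge0$ let $f_k(x)=\int_0^x v^kW(v)\,dv$. By (\ref{eq:form}),
$(x^k\mu)^\pm=\partial_\beta f_k^\pm/[\vep W(\vep\beta)]$. The denominator
is even in $\vep$, so
\begin{equation}\label{eq:moment}
 (x^k\mu)^+(\vep)+(x^k\mu)^-(-\vep)=\frac{\partial_yT_{f_k}}{W(y)}\ .
\end{equation}
For $k=0$, (\ref{eq:T2}) turns this into
\begin{equation}\label{eq:musum}
 \mu^+(\vep)+\mu^-(-\vep)=1+\vep^2h(y)+\frac{\vep^3}{\beta}\,H(y,\eta),
 \qquad h=\frac{(WE/y)'}{W},
\end{equation}
where $h$ is even and analytic and $H$ is a convergent series. The even
orders give $\mu_0^++\mu_0^-=1$ and
\begin{equation}\label{eq:mueven}
 \mu_n^++\mu_n^-\in\cP_{n-2}\qquad(n\ge2\mbox{ even}).
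\end{equation}

{\em Remark.} In the thin-lens model $h=0$, which gives the last relation
in (\ref{eq:KP}). For exact geodesics, (\ref{eq:WE}) gives
$\mu_2^++\mu_2^-=-2A_1(1-2D)^2$. Such a constant can be absorbed into the
source flux at order $\vep^2$. The convention-independent content of the
relation is that the sum does not depend on $\beta$.

\subsubsection{Total magnification and centroid}

The total magnification is $\mut=\mu^+-\mu^-$, and the centroid satisfies
$\mut\cent=\theta^+\mu^++\theta^-\mu^-$. At odd orders, $\mut$ agrees with
the left side of (\ref{eq:musum}). For the centroid we take $k=1$ in
(\ref{eq:moment}), use (\ref{eq:T2}), and divide by $\vep$:
\begin{equation}\label{eq:centsum}
 (\theta^+\mu^+)(\vep)-(\theta^-\mu^-)(-\vep)
 =\beta+\frac1\beta\,\frac{y\,(WE)'}{W}+\frac{\vep^2}{\beta}\,J(y,\eta),
\end{equation}
with $J$ another convergent series. At odd orders the left side agrees with
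$\mut\cent$. The first two terms on the right of (\ref{eq:musum}) and of
(\ref{eq:centsum}) are even in $\vep$. Odd orders arise only from the even
powers of $y$ in $H$ and the odd powers of $y$ in $J$. This proves our
central result: {\em for every PPN metric, every $D$, and every odd $n$,}
\begin{equation}\label{eq:main}
 \beta\,[\mut]_n\in\cP_{n-3},\qquad [\mut\cent]_n\in\cP_{n-3}.
\end{equation}
For $n=1$ both quantities vanish, which is the result of \cite{KP2}. For
$n=3$ both are constants. Thus the third-order correction to the light
curve has the same shape, $1/\beta$, in all PPN theories.

\subsubsection{Differential time delay}

For exact geodesics, the first variation of optical length gives
$\partial t/\partial\gamma=-b$ at fixed radii. The coordinate-time delay
between the images is then $\Delta\tau=\int_0^\gamma(b^++b^-)\,d\gamma'$,
or
\begin{equation}\label{eq:delay}
 \Delta\hat\tau\equiv\frac{\Delta\tau}{4m}
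 =\int_0^q(p^++p^-)\,dq'
 =\int_0^\beta(p^++p^-)\,g'(\vep\beta')\,d\beta' .
\end{equation}
Apply (\ref{eq:T1}) to $f=\xi$. Since $\xi(y)/\vep$ is even in $\vep$, we
get $[p^++p^-]_n\in\cP_{n-1}$ for odd $n$. As $g'$ is even, it follows that
\begin{equation}\label{eq:tau}
 \Delta\hat\tau_n\in\cP_n\qquad(n\mbox{ odd}).
\end{equation}

\subsubsection{Explicit coefficients}

One formula generates all these polynomials. Equation (\ref{eq:pq}) is
invariant under $(p,q,\vep)\to(-p,-q,-\vep)$, so it is solved both by
$p=p^+(\vep)$ and by $\bar p=-p^-(-\vep)$. At $\vep=0$ these are
\begin{equation}
 p_0=\tfrac12(q+\rho),\qquad \bar p_0=\tfrac12(q-\rho),\qquad
 \rho=\sqrt{q^2+A_1},
\end{equation}
with $\partial_qp_0=p_0/\rho$ and $\partial_q\bar p_0=-\bar p_0/\rho$.
Lagrange's theorem \cite{WW} states that if $\zeta=q+\Phi(\zeta)$ with
$\Phi=\cO(\vep)$, then
$f(\zeta)=f(q)+\sum_{k\ge1}\partial_q^{k-1}[\Phi(q)^kf'(q)]/k!$. We apply
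it to each root, with $\zeta=p-a/p$, and add the results. For $j\ge1$,
\begin{equation}\label{eq:Q}
 Q_j\equiv\frac{p^j+\bar p^{\,j}}{j}
 =\frac{p_0^j+\bar p_0^{\,j}}{j}
 +\sum_{k\ge1}\frac{1}{k!}\,\partial_q^{k-1}
 \bigl\langle p^j\,\Pi(p)^k\bigr\rangle ,
\end{equation}
where $\langle\cdot\rangle$ replaces each power $p^i$ by
$U_i=(p_0^i-\bar p_0^{\,i})/\rho$. These obey
\begin{equation}
 U_0=0,\qquad U_1=1,\qquad U_{i+1}=q\,U_i+a\,U_{i-1},\qquad
 U_{-i}=-U_i/(-a)^i,
\end{equation}
so for $i\ne0$, $U_i$ is a polynomial in $q$ of degree exactly $|i|-1$.
Coefficients of $Q_j$ will be taken at fixed $q$.

The parameter $A_{n+1}$ first enters $Q_j$ at order $n$, through the term
$c_{n+1}U_{j-n-1}$. Taking $j=1,2$ shows that the degrees in
(\ref{eq:pos}), in (\ref{eq:tau}), and in the first relation of
(\ref{eq:main}) cannot be lowered. In particular, $[\mut]_n$ does not
vanish universally at any odd order $n\ge3$.

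At the first two odd orders, (\ref{eq:Q}) gives $[Q_j]_1=c_2U_{j-2}$ and
\begin{equation}
 [Q_j]_3=c_4U_{j-4}
 +c_2\bigl(c_3U_{j-5}-\tfrac83\sigma_3U_{j+1}-4a\sigma_2U_{j-1}\bigr)'
 +\tfrac16c_2^3\,U_{j-6}''.
\end{equation}
Hence
\begin{equation}
 [Q_1]_3=\Lambda_1q^2+\Lambda_0-\tfrac83\sigma_3c_2,\quad
 [Q_2]_3=-\bigl(\Lambda_0+\tfrac{16}3\sigma_3c_2\bigr)q,\quad
 \partial_q[Q_3]_3=-16\sigma_3c_2\,q,
\end{equation}
where
\begin{equation}
 \Lambda_0=\frac{4(A_1^2A_4-2A_1A_2A_3+A_2^3)}{A_1^4},\qquad
 \Lambda_1=\frac{16(A_1^2A_4-3A_1A_2A_3+2A_2^3)}{A_1^5}.
\end{equation}
To return to observables we use, with relative errors $\cO(\vep^4)$,
\begin{equation}
 \theta=p+\tfrac83D^2\vep^2p^3,\quad
 q=\beta+\tfrac83(1-D)(1-2D)\vep^2\beta^3,\quad
 W\,dx=\vep^2(1+8\sigma_2\vep^2p^2)\,p\,dp .
\end{equation}
To this accuracy $\theta^+(\vep)-\theta^-(-\vep)=Q_1+8D^2\vep^2Q_3$. The
left sides of (\ref{eq:musum}) and (\ref{eq:centsum}) are
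\begin{equation}
 \frac{gg'}{W}\,\frac1q\,\partial_q\bigl[Q_2+8\sigma_2\vep^2Q_4\bigr],
 \qquad
 \frac{gg'}{W}\,\frac1q\,\partial_q
 \bigl[Q_3+(8\sigma_2+\tfrac83D^2)\vep^2Q_5\bigr],
\end{equation}
where $gg'/W=1+\cO(y^2)$ is even in $y$. The first-order terms of these
three expressions are $c_2/a$, $0$, and $0$. At third order we may
therefore drop the prefactor and put $q=\beta$ in them. Using
$\sigma_2=1-2D(1-D)$ and $\sigma_3=1-3D(1-D)$, and integrating
(\ref{eq:delay}) for the delay, we find
\begin{eqnarray}
 {[\mut]_3}&=&\frac C\beta,\qquad C=\tfrac23A_2-\Lambda_0,\label{eq:C}\\
 {[\mut\cent]_3}&=&\tfrac43A_2\,D(3-2D),\\
 \theta_3^++\theta_3^-&=&\Lambda_1\beta^2-C+2DA_2,\label{eq:sep3}\\
 \Delta\hat\tau_3&=&
 \Bigl[\frac{\Lambda_1}{3}+\frac{8A_2}{3A_1}(1-D)(1-2D)\Bigr]\beta^3
 +\bigl[2D(1-D)A_2-C\bigr]\beta .
\end{eqnarray}
The distance ratio has cancelled from $C$, which depends on the metric
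alone. The Schwarzschild values $A_1=4$, $A_2=15\pi/4$, $A_3=128/3$, and
$A_4=3465\pi/64$ \cite{KP1} give
\begin{equation}
 C=\frac{2295\pi}{256}-\frac{3375\pi^3}{4096}\approx2.62 .
\end{equation}

{\em Remark.} For these values, (\ref{eq:sep3}) at $\beta=0$ agrees with
the third-order Einstein radius in Eq.~(43) of \cite{AKP}, taken with zero
spin and with their displacement term included.

\subsubsection{Relations at a single source position}

Consider first the reduced model (\ref{eq:reduced}). There (\ref{eq:Q})
holds with $p=\theta$, $q=\beta$, and only the first sum in $\Pi$, and
\begin{equation}
 [Q_j]_n=\frac1j\bigl[(\theta^+)^j+(-1)^{n+j}(\theta^-)^j\bigr]_n,\qquad
 \frac{\partial_\beta[Q_j]_n}{\beta}
 =\bigl[\mu^+(\theta^+)^{j-2}+(-1)^{n+j}\mu^-(\theta^-)^{j-2}\bigr]_n .
\end{equation}
The coefficient of $\vep^n$ in $\Pi^k$ is a multiple of $p^{-n-k}$. For
$n\ge1$, $[Q_j]_n$ is thus a combination of
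$\partial_\beta^{k-1}U_{j-n-k}$ with $1\le k\le n$. We now compare each
degree with the number of derivatives. For $j=n$ every term is constant.
For $j=n+1$ every term vanishes. For $j=n+2$ only $k=1$ contributes, and
$[Q_{n+2}]_n=c_{n+1}$. So {\em in the reduced model, for every $n\ge1$ and
all values of the PPN parameters,}
\begin{eqnarray}
 \bigl[(\theta^+)^{n+1}-(\theta^-)^{n+1}\bigr]_n&=&0,\label{eq:I}\\
 \bigl[\mu^+(\theta^+)^{n-1}-\mu^-(\theta^-)^{n-1}\bigr]_n&=&0,
 \label{eq:II}\\
 \bigl[\mu^+(\theta^+)^{n}+\mu^-(\theta^-)^{n}\bigr]_n&=&0.\label{eq:III}
\end{eqnarray}
At $n=1$, (\ref{eq:II}) and (\ref{eq:III}) are the total magnification and
centroid relations of \cite{KP2}. The case $j=n$ gives in addition
$[\mu^+(\theta^+)^{n-2}+\mu^-(\theta^-)^{n-2}]_n=0$, which at $n=2$ is the
last relation in (\ref{eq:KP}).

The exact model differs from the reduced one by the second sum in
(\ref{eq:Pi}) and by the conversions involving $\xi$, $g$, and $W$. Each of
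these costs at least two powers of $\vep$, and $N_k$ appears in that sum
only with $\vep^{2k}$ or higher. Thus (\ref{eq:I})--(\ref{eq:III}) are
unchanged for $n=1$. For $n\ge2$ they acquire right-hand sides, computable
from (\ref{eq:Q}), that depend only on $\beta$, $D$, and
$A_1,\ldots,A_{n-1}$. We show next that these parameters are functions of
lower-order observables, so the relations remain universal. For the exact
model, (\ref{eq:I})--(\ref{eq:III}) will be understood to include those
right-hand sides.

\subsubsection{Completeness and a converse}

Fix $\beta$ and $D$, in either the exact or the reduced model. At zeroth
order,
\begin{equation}\label{eq:zero}
 \theta_0^+-\theta_0^-=\beta,\qquad
 \mu_0^\pm=\pm\frac{(\theta_0^\pm)^2}{\beta\rho},
\end{equation}
where now $\rho=\theta_0^++\theta_0^-$, and $A_1=4\theta_0^+\theta_0^-$.
Adding a term $\vep^nf(p)$ to $\Pi$ leaves lower orders alone. Linearizing
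the lens equation shows that at order $n$ it produces the changes
\begin{equation}\label{eq:vary}
 \delta\theta_n^\pm=\frac{\theta_0^\pm f(\theta_0^\pm)}{\rho},\qquad
 \delta\bigl[\mu^\pm(\theta^\pm)^k\bigr]_n
 =\frac1\beta\,\partial_\beta
 \frac{(\theta_0^\pm)^{k+2}f(\theta_0^\pm)}{\rho}.
\end{equation}

Taking $f=p^{-n-1}$ shows that $\theta_n^+$ depends on $A_{n+1}$ linearly,
with nonzero slope. It involves no later parameter. The numbers
$\theta_1^+,\ldots,\theta_n^+$ can therefore be prescribed freely, and they
determine $A_2,\ldots,A_{n+1}$ in turn. Given $\theta_n^+$ and the lower
orders, (\ref{eq:I}) fixes $\theta_n^-$. Then (\ref{eq:II}) and
(\ref{eq:III}) fix $\mu_n^\pm$, because their determinant is
$a^{n-1}\rho\ne0$. So any list of coefficients up to a finite order that
has $\theta_0^\pm>0$ and satisfies (\ref{eq:I})--(\ref{eq:zero}) is
produced by a PPN metric. It follows that {\em every universal relation
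among finitely many of the $\theta_n^\pm$ and $\mu_n^\pm$ at one source
position is a consequence of (\ref{eq:I})--(\ref{eq:zero}). There are
exactly three independent relations at each order.}

For the converse, start from a PPN lens and let $f$ in (\ref{eq:vary}) be
any smooth function on $(0,\infty)$. This describes an arbitrary circularly
symmetric change of the bending law at order $n$. Put
$S(\theta)=\theta^{n+1}f(\theta)$. Relations (\ref{eq:II}) and
(\ref{eq:III}) continue to hold for all $\beta>0$ precisely when
\begin{equation}
 \frac{S(\theta_0^+)-S(\theta_0^-)}{\rho}\qquad\mbox{and}\qquad
 \frac{\theta_0^+S(\theta_0^+)+\theta_0^-S(\theta_0^-)}{\rho}
\end{equation}
are both constant. Letting $\beta\to0$ shows that the first constant is
zero. The second expression then equals $S(\theta_0^\pm)$. As $\beta$
varies, $\theta_0^+$ and $\theta_0^-$ cover all positive values except
$\sqrt a$, so $S$ is constant. Hence $f\propto\theta^{-n-1}$, which is
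merely a shift of $A_{n+1}$. By induction on $n$, {\em a circularly
symmetric perturbation of the point lens satisfies (\ref{eq:II}) and
(\ref{eq:III}) through order $n$, for all source positions, if and only if
its lens equation agrees through order $n$ with that of a PPN metric.}

\subsubsection{Lenses without circular symmetry}

To allow for spin and higher multipoles, consider the small-angle lens
equation
\begin{equation}
 \bm\beta=\bm\theta-\frac{a\,\bm\theta}{|\bm\theta|^2}-\bm\Pi,\qquad
 \bm\Pi=\sum_{n\ge1}\frac{\vep^n\,{\bf V}_n(\hat{\bm\theta})}
 {|\bm\theta|^{n+1}},
\end{equation}
where the ${\bf V}_n$ are arbitrary smooth functions of direction. For
$\beta=|\bm\beta|>0$, two images continue from the point-lens positions
$\pm\theta_0^\pm\hat{\bm\beta}$. Let
$\bm\zeta=\bm\theta-a\bm\theta/|\bm\theta|^2$, and let $\varphi$ be a test
function supported away from the origin. A change of variables gives
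$\int\varphi\,\mu^\pm\,d^2\beta
=\int\varphi(\bm\zeta-\bm\Pi)\,\mu_0^\pm\,d^2\zeta$. Expanding $\varphi$
and integrating by parts yields the two-dimensional Lagrange formula,
\begin{equation}
 \mu^\pm=\sum_{k\ge0}\frac1{k!}\,\partial_{i_1}\!\cdots\partial_{i_k}
 \bigl[\mu_0^\pm\,\Pi^{i_1}\!\cdots\Pi^{i_k}\bigr],
\end{equation}
valid order by order, with $\bm\Pi$ evaluated at the unperturbed image.

At zeroth order, the primary image of a source at $\bm\beta$ lies in the
same direction as the secondary image of a source at $-\bm\beta$. Their
angular factors therefore agree, while each derivative changes sign. Using
(\ref{eq:zero}), we obtain for $n\ge1$
\begin{equation}\label{eq:nosym}
 \mu_n^+(\bm\beta)+(-1)^n\mu_n^-(-\bm\beta)
 =\sum_{k=1}^n\frac1{k!}\,\partial_{i_1}\!\cdots\partial_{i_k}
 \Biggl[\frac{U_{2-n-k}(\beta)}{\beta}
 \sum_{n_1+\cdots+n_k=n}\!\!V_{n_1}^{i_1}(\hat{\bm\beta})\cdots
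 V_{n_k}^{i_k}(\hat{\bm\beta})\Biggr].
\end{equation}
Along each direction, the right side is a polynomial in $\beta$ and
$1/\beta$. For $n=1$ it vanishes because $U_0=0$. Thus {\em
$\mu_1^+(\bm\beta)=\mu_1^-(-\bm\beta)$ for any angular structure, and the
first-order correction to the total magnification is odd in $\bm\beta$.}
The Kerr correction found in \cite{WP} is an example. For a circularly
symmetric lens the correction is also even in $\bm\beta$, and so it
vanishes.

\section{Implications for Observations}
\label{sec:obs}

\subsection{The unresolved flux}

By (\ref{eq:main}) and (\ref{eq:C}), the combined flux of the two images is
\begin{equation}
 F_{\rm tot}=F_{\rm src}\Biggl[\frac{A_1+2\beta^2}{2\beta\sqrt{A_1+\beta^2}}
 +[\mut]_2\,\vep^2+\frac{C}{\beta}\,\vep^3+\cO(\vep^4)\Biggr].
\end{equation}
Other conventions for the distances or the unlensed flux, such as areal
radii or a flat source plane, rescale $\beta$, $\vep$, and $F_{\rm src}$ by
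factors $1+\cO(\vep^2)$ that are even in $\vep$. This changes the
second-order term. It does not change $C$, because there is no first-order
term.

The thin-lens model does not reproduce $C$. As $D\to0$ it becomes the
reduced model with $4c_3=A_3+A_1^3/3$ and $4c_4=A_4+A_1^2A_2$, and
(\ref{eq:Q}) then gives $C-2A_2$ in place of $C$. For the Schwarzschild
metric this is about $-20.9$, which has the wrong sign.

If the lens is a black hole, the relativistic images \cite{VE} must be
added to any unresolved flux at this order. They have $b$ and $db/d\gamma$
proportional to $m$, so their magnifications also scale as $\vep^3/\beta$.

\subsection{The Galactic black hole and binary pulsars}

Reference \cite{KP2} estimates $\vep=2.1\times10^{-4}$ for a source one
parsec behind the Galactic black hole, and $\vep=7.2\times10^{-4}$ for the
binary pulsar J0737$-$3039. In general relativity $C\vep^3$ is then about
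$2\times10^{-11}$ and $10^{-9}$, far below present photometric accuracy.
For these systems the practical content of our results is at low order. The
first-order relations hold for exact geodesics. Tests at second order and
beyond need the exact model, since the second sum in (\ref{eq:Pi}) survives
when $D\ll1$.

\subsection{Galactic microlensing}

In microlensing $\vep\sim10^{-9}$ \cite{KP2}, so corrections matter only if
the theory has a second length $L\gg m$, with $A_k\sim(L/m)^{k-1}$. The
effective expansion parameter is then $\vep L/m$, the ratio of $L$ to the
linear Einstein radius. As $\vep\to0$ with this ratio fixed, the second sum
in (\ref{eq:Pi}) disappears and the exact model becomes the reduced one.
Relations (\ref{eq:I})--(\ref{eq:III}) then hold with zero right-hand sides
for every $D$. This is a regime in which several orders can be appreciable
at once.

\section{Conclusions}
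\label{sec:conclusions}

The universal relations of Keeton and Petters are the lowest orders of one
convergent identity, (\ref{eq:reflect}), which holds for exact light
propagation in every PPN metric. At odd order $n$, it confines the
corrections to $\beta\mut$ and $\mut\cent$ to even polynomials of degree at
most $n-3$. The bound is sharp for the total magnification. Corresponding
laws hold for the positions, the signed magnifications, and the time delay.

At a single source position there are exactly three independent relations
per order. They have zero right-hand sides in the reduced model, and
right-hand sides fixed by lower-order observables in the exact model. A
circularly symmetric perturbation of the point lens that satisfies them
through a given order is a PPN lens through that order. Without circular
symmetry we have treated only the magnifications, and only in the
small-angle approximation. An exact version for rotating lenses remains to
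be found.

\end{document}
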